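\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\renewcommand{\H}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Sq}{\mathcal S}

\begin{document}

\title[Hardy--Stein inequalities for higher derivatives]{Hardy--Stein inequalities and Calder\'on's area theorem for higher derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hardy--Stein identity computes the $H^p$ norm of an analytic function $f$ on the unit disc from an integral of $|f|^{p-2}|f'|^2$, which enters with a factor $p^2$. Gr\"ohn, Huusko and R\"atty\"a asked whether a similar inequality holds for the second derivative, with a constant that tends to zero with $p$. We show that their inequality holds exactly when $0<p\le2$, and that its best constant is comparable to $p$ as $p\to0$. We also extend Calder\'on's area theorem for the fractional powers $|f|^q$ to derivatives of any order $k$. The area function of $|f|^{q-1}f^{(k)}$ controls the $H^p$ norm for all $p,q>0$, and it is controlled by that norm if and only if $q>1-1/k$. In particular, the Hardy--Stein formula of order $k$ holds, as an equivalence, precisely for $p>2-2/k$. The proof of the area theorem adapts a method that Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez devised for words of analytic paraproducts.
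\end{abstract}

\maketitle

\section{Introduction}

We write $\H(\D)$ for the analytic functions on the unit disc $\D$, $dA$ for the normalized area measure, $d\sigma$ for the normalized arc length on the unit circle $\T$, and $\rho(z):=1-|z|^2$. For $0<p<\infty$, the norm of the Hardy space $H^p$ is given by the Hardy--Stein (or Hardy--Stein--Spencer) identity
\begin{equation}\label{eq:HS}
\|f\|_{H^p}^p=|f(0)|^p+\frac{p^2}2\int_\D|f|^{p-2}|f'|^2\log\frac1{|z|}\,dA
\qquad(f\in\H(\D)).
\end{equation}
Its natural analogues of higher order involve the integrals
\[
I_{p,k}(f):=\int_\D|f|^{p-2}|f^{(k)}|^2\rho^{2k-1}\,dA\qquad(k\ge2).
\]
Gr\"ohn, Huusko and R\"atty\"a \cite[Question 1]{GHR} asked whether, for $0<p<\infty$,
\begin{equation}\label{eq:Q}
\|f\|_{H^p}^p\le C(p)\,I_{p,2}(f)+|f(0)|^p+|f'(0)|^p\qquad(f\in\H(\D)),
\end{equation}
with a constant such that $C(p)\to0$ as $p\to0$. The question comes from the work of Pommerenke \cite{Pom} and R\"atty\"a \cite{Rat} on the equation $f''+\Psi f=0$, because for a solution $I_{p,2}(f)$ is the integral of $|f|^p$ against $|\Psi|^2\rho^3dA$.

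To describe what is known, consider the two estimates
\begin{gather}
\label{eq:low}
\|f\|_{H^p}^p\lesssim\sum_{j<k}|f^{(j)}(0)|^p+I_{p,k}(f),\\
\label{eq:up}
\sum_{j<k}|f^{(j)}(0)|^p+I_{p,k}(f)\lesssim\|f\|_{H^p}^p.
\end{gather}
By \cite[Theorem 4]{GHR}:
\begin{enumerate}
\item[a)] \eqref{eq:low} holds when $0<p\le2$;
\item[b)] \eqref{eq:up} holds when $2\le p<\infty$;
\item[c)] \eqref{eq:up} holds for every $p$ when $f$ is uniformly locally univalent, with a constant depending on the radius of univalence.
\end{enumerate}
Thus a two-sided estimate for general $f$ was available only for $p=2$, and the constant in a) was not shown to be small for small $p$. The same paper answers the question for a restricted class of functions. The intended application, that all solutions of $f''+\Psi f=0$ lie in some Hardy space when $|\Psi|^2\rho^3dA$ is a Carleson measure, was treated in special cases in \cite{GNR} and has since been proved by Gr\"ohn \cite{Gro}. His proof factorizes the solutions, and it does not give an inequality for arbitrary $f$.

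Our main result answers the question and determines the exact range of \eqref{eq:low} and \eqref{eq:up}.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$.
\begin{enumerate}
\item[{\sf a)}] Inequality \eqref{eq:Q} holds with a finite constant if and only if $p\le2$. The smallest such constant satisfies $C(p)\simeq p$ as $p\to0$.
\item[{\sf b)}] Let $k\ge2$. Then \eqref{eq:low} holds for all $f\in\H(\D)$, while \eqref{eq:up} holds for all $f\in\H(\D)$ if and only if $p>2-\frac2k$.
\end{enumerate}
\end{theorem}

So the question has an affirmative answer, although the decay is $p$ and not the $p^2$ suggested by \eqref{eq:HS}. For $p>2$ one only has to allow a constant in front of the initial values.

Part {\sf b)} is a special case of an area theorem. Let $\Gamma(\zeta):=\{z\in\D:|z-\zeta|<2(1-|z|)\}$ and, for $q>0$ and $k\ge1$, put
\[
\Sq_{q,k}f(\zeta):=\biggl(\int_{\Gamma(\zeta)}|f|^{2q-2}|f^{(k)}|^2\rho^{2k-2}\,dA\biggr)^{1/2}\qquad(\zeta\in\T).
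\]
These functions describe $H^p$ when $k=1$, by a theorem of Calder\'on \cite{Cal}, and when $q=1$, see \cite{AB}. We treat all the remaining pairs $(q,k)$.

\begin{theorem}\label{thm:area}
Let $0<p,q<\infty$ and $k\ge2$.
\begin{enumerate}
\item[{\sf a)}] The estimate $\|\Sq_{q,k}f\|_{L^{p/q}}\lesssim\|f\|_{H^p}^q$ holds for all $f\in\H(\D)$ if and only if $q>1-\frac1k$.
\item[{\sf b)}] Without any restriction on $q$,
\[
\|f\|_{H^p}^q\lesssim\sum_{j<k}|f^{(j)}(0)|^q+\|\Sq_{q,k}f\|_{L^{p/q}}\qquad(f\in\H(\D)).
\]
\end{enumerate}
\end{theorem}

Fubini's theorem gives $\|\Sq_{p/2,k}f\|_{L^2}^2\simeq I_{p,k}(f)$. Hence Theorem \ref{thm:main} {\sf b)} is the case $q=p/2$ of Theorem \ref{thm:area}.

The method of proof is taken from Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez \cite{ACFPP}. They compute the norms of products of analytic paraproducts by estimating expressions $|g|^{\tau\ell}T_g^\ell f$, where $T_gf=\int_0^zfg'$, which contain a fractional power of an analytic function. Their idea is to pass to an integer power, apply Calder\'on's theorem, separate the resulting factors by H\"older's inequality in tent spaces, and finally absorb the unknown norm, which is finite for data analytic across $\T$. We apply this scheme to $|f|^{q-1}f^{(k)}$. For part {\sf a)} we factor this expression into a telescoping product of the densities in Calder\'on's theorem for $f,f',\dots,f^{(k-1)}$. The threshold $1-1/k$ is the point where the H\"older exponents add up to one.

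This argument does not track the constants as $p\to0$. They are the subject of the next result, from which Theorem \ref{thm:main} {\sf a)} will follow by a perturbation argument.

\begin{theorem}\label{thm:small}
Let $k\ge2$ and $0<p\le2$.
\begin{enumerate}
\item[{\sf a)}] There is a constant $C$, depending only on $k$, such that
\[
\|f\|_{H^p}^p\le(1+Cp)\Bigl(\sum_{j<k}|f^{(j)}(0)|^2\Bigr)^{p/2}+Cp\,I_{p,k}(f)\qquad(f\in\H(\D)).
\]
\item[{\sf b)}] If $L\ge1$ and $\|f\|_{H^p}^p\le L\sum_{j<k}|f^{(j)}(0)|^p+\Lambda I_{p,k}(f)$ for all $f\in\H(\D)$, then $\Lambda\ge cp$, where $c>0$ depends only on $k$ and $L$.
\end{enumerate}
\end{theorem}

The additional ingredient here is a monotonicity formula for the Taylor polynomials of $f$, modelled on Almgren's frequency function \cite{Alm}. It yields a Hardy inequality with a weight that depends on $f$ (Proposition \ref{prop:hardy}). The closest earlier estimate that we know is the $L^2$ inequality of Bishop and Jones \cite[Corollary 7]{BJ} for the Schwarzian derivative, which corresponds to $k=2$, $p=0$ and functions without zeros.

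The results pass at once to Bergman spaces, with no regularity assumption on the weight.

\begin{corollary}
Let $\omega\ge0$ be a radial weight with $\int_\D\omega\,dA=1$, and let
\[
\omega_k(z):=\int_{|z|}^1(r^2-|z|^2)^{2k-1}r^{-2k}\omega(r)\,2r\,dr.
\]
If $k\ge2$ and $p>2-\frac2k$, then
\[
\int_\D|f|^p\omega\,dA\simeq\sum_{j<k}|f^{(j)}(0)|^p+\int_\D|f|^{p-2}|f^{(k)}|^2\omega_k\,dA\qquad(f\in\H(\D)).
\]
If $0<p\le2$, then \eqref{eq:Q} holds, with the same $C(p)$, when $\|f\|_{H^p}^p$ is replaced by $\int_\D|f|^p\omega\,dA$ and $\rho^3$ by $\omega_2$.
\end{corollary}

To see this, apply Theorem \ref{thm:main} to the dilations $f_r(z):=f(rz)$ and integrate against $\omega(r)\,2r\,dr$, using that
\[
I_{p,k}(f_r)=r^{-2k}\int_{|z|<r}|f|^{p-2}|f^{(k)}|^2(r^2-|z|^2)^{2k-1}\,dA.
\]

Section \ref{sec:aux} recalls the facts on tent spaces that we use and proves two elementary lemmas. Theorem \ref{thm:area} is proved in Sections \ref{sec:upper} and \ref{sec:lower}, Theorem \ref{thm:small} in Sections \ref{sec:small}--\ref{sec:sharp}, and Theorem \ref{thm:main} {\sf a)} in Section \ref{sec:main}.

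\medskip
\noindent{\bf Notation.} We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the functions involved, and $X\simeq Y$ if also $Y\lesssim X$. The symbol $\H(\overline\D)$ stands for the functions analytic near $\overline\D$, and $L^p=L^p(\T,d\sigma)$. We abbreviate $f_{[j]}:=\rho^j|f^{(j)}|$. All statements are trivial for $f\equiv0$, so we exclude this case; the integrands are then defined off a discrete set.

\section{Auxiliary results}\label{sec:aux}

\subsection{Tent spaces and the classical area theorems}
For $\beta>1$ and $\zeta\in\T$ let $\Gamma_\beta(\zeta):=\{z\in\D:|z-\zeta|<\beta(1-|z|)\}$. This is a convex neighbourhood of the origin. For a measurable function $\psi$ on $\D$, put
\[
\M_\beta\psi(\zeta):=\sup_{\Gamma_\beta(\zeta)}|\psi|,\qquad
\A_\beta\psi(\zeta):=\biggl(\int_{\Gamma_\beta(\zeta)}|\psi|^2\frac{dA}{\rho^2}\biggr)^{1/2}.
\]
We omit the subscript when $\beta=2$. Thus $\Sq_{q,k}f=\A(|f|^{q-1}f_{[k]})$.

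The following estimates hold for $0<p,q<\infty$, $\beta>1$, $k\ge1$ and $f\in\H(\D)$:
\begin{gather}
\label{eq:max}
\|\M_\beta f\|_{L^p}\lesssim\|f\|_{H^p},\\
\label{eq:aperture}
\|\A_\beta\psi\|_{L^p}\simeq\|\A\psi\|_{L^p},\\
\label{eq:calderon}
\|f\|_{H^p}^q\simeq|f(0)|^q+\|\Sq_{q,1}f\|_{L^{p/q}},\\
\label{eq:AB}
\|f\|_{H^p}\simeq\sum_{j<k}|f^{(j)}(0)|+\|\Sq_{1,k}f\|_{L^p}.
\end{gather}
They are, in this order, the nontangential maximal theorem \cite[Theorem II.3.1]{Gar}, the change of aperture in tent spaces \cite{CMS}, Calder\'on's area theorem (\cite[Theorem 3]{Cal}, \cite[Theorem 7.4]{Pav}), and the area theorem for higher derivatives \cite{AB}.

Let $D(z)$ be the disc with centre $z$ and radius $\frac12(1-|z|)$. On this disc $\rho\simeq\rho(z)$. If $z\in\Gamma(\zeta)$ then $D(z)\subset\Gamma_5(\zeta)$, and Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
f_{[j]}(z)\lesssim\sup_{D(z)}|f|\le\M_5f(\zeta).
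\end{equation}
We shall localize by means of the functions
\begin{equation}\label{eq:rescale}
F(u):=f\bigl(z+\tfrac12(1-|z|)u\bigr),
\end{equation}
which belong to $\H(\overline\D)$.

\subsection{Taylor polynomials}
Fix $k\ge2$. For $f\in\H(\D)$ and $z\in\D$, let
\[
P_z(w):=\sum_{i<k}\frac{f^{(i)}(z)}{i!}(w-z)^i.
\]
The derivatives of $P_z$ with respect to $w$ depend analytically on $z$, and a telescoping sum shows that
\begin{equation}\label{eq:taylor}
\frac{\partial}{\partial z}P_z^{(j)}(w)=f^{(k)}(z)\,\frac{(w-z)^{k-1-j}}{(k-1-j)!}\qquad(0\le j<k).
\end{equation}

For $v=(v_0,\dots,v_{k-1})\in\C^k$ let $|v|$ be its Euclidean norm, and put
\[
v^*:=(v_1,\dots,v_{k-1}),\qquad\Theta(v):=\sum_{i<j}|v_i|^2|v_j|^2.
\]
For a polynomial $Q$ of degree less than $k$, let $v(Q,u):=(Q^{(j)}(u))_{0\le j<k}$. Taylor's formula, applied to $Q$ and to $Q'$, gives
\begin{equation}\label{eq:jets}
|v(Q,u)|\simeq|v(Q,0)|,\qquad|v^*(Q,u)|\simeq|v^*(Q,0)|\qquad(|u|\le2),
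\end{equation}
with constants depending only on $k$.

\begin{lemma}\label{lem:two}
If $|u_0|,|u_1|\le2$ and $|u_0-u_1|\ge\frac12$, then
\[
\Theta(v(Q,u_0))+\Theta(v(Q,u_1))\gtrsim|v(Q,0)|^2\,|v^*(Q,0)|^2
\]
for every polynomial $Q$ of degree less than $k$. The constant depends only on $k$.
\end{lemma}

\begin{proof}
We may assume that $|v(Q,0)|=1$. Let $x:=|v^*(Q,0)|$. Then $|Q(u_0)|\ge\sqrt{1-x^2}-Cx\ge\frac12$ if $x\le x_0$, for a suitable $x_0=x_0(k)>0$. In this case the claim follows from \eqref{eq:jets} and the inequality $\Theta(v)\ge|v_0|^2|v^*|^2$.

The admissible triples $(Q,u_0,u_1)$ with $x\ge x_0$ form a compact set, so it suffices to check that the left hand side does not vanish there. If $\Theta(v(Q,u_0))=0$, then $Q$ is a multiple of a power of $u-u_0$. As $Q$ is not constant, it cannot also be a multiple of a power of $u-u_1$.
\end{proof}

\subsection{A growth lemma for small exponents}
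In the next lemma it is essential that the integral is multiplied by $p$.

\begin{lemma}\label{lem:growth}
Let $\frac14\le s<1$, $s':=\frac{1+s}2$ and $0<p\le2$. If $G:\D\to\C^k$ is analytic and $G\not\equiv0$, then
\[
\max_{|z|\le s}|G|^p\le5^p|G(0)|^p+C_s\,p\int_{|z|<s'}|G|^{p-2}|G'|^2\,dA,
\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
For $0<r\le s$ let
\[
M(r):=\max_{|z|\le r}|G|,\qquad
\Omega_r:=\Bigl\{\frac r4<|z|<\frac{s'r}s\Bigr\},\qquad
e(r):=\int_{\Omega_r}|G|^{p-2}|G'|^2dA.
\]
Put $x:=M(r)^{p/2}$ and $y:=M(r/4)^{p/2}>0$. The function $\psi:=(|G|^{p/2}-y)_+$ is subharmonic and locally Lipschitz. It vanishes for $|z|\le r/4$, and $|\nabla\psi|\le\frac p2|G|^{p/2-1}|G'|$ almost everywhere. The sub-mean value inequality, followed by Poincar\'e's inequality along the radii, gives
\[
(x-y)^2=\max_{|z|=r}\psi^2\le\frac{C_s}{r^2}\int_{\Omega_r}\psi^2dA
\le C_s\int_{\Omega_r}|\nabla\psi|^2dA\le C_s\,p^2e(r).
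\]

Suppose first that $M(r)\ge2M(r/4)$. Then $x-y\ge(1-2^{-p/2})x\ge px/4$, and so
\begin{equation}\label{eq:doubling}
M(r)^p-M(r/4)^p\le2x(x-y)\le\frac8p(x-y)^2\le C_s\,p\,e(r).
\end{equation}
Suppose instead that $M(r)<2M(r/4)$. Schwarz's lemma for $G-G(0)$ gives $M(r/4)\le|G(0)|+\frac14(M(r)+|G(0)|)$, whence $M(r)\le5|G(0)|$.

Now add up \eqref{eq:doubling} for $r=s,s/4,s/16,\dots$ until the second alternative occurs. If it never does, use that $M(r)\to|G(0)|$ as $r\to0$. Each point lies in at most two of the annuli involved, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:area} {\sf a)}}\label{sec:upper}

If $q\le1-\frac1k$ and $f(z)=z^k$, then $|f|^{2q-2}|f^{(k)}|^2$ is a multiple of $|z|^{2k(q-1)}$, which is not integrable near the origin. Hence $\Sq_{q,k}f\equiv\infty$ and the estimate fails.

If $q\ge1$, then $\Sq_{q,k}f\le(\M f)^{q-1}\Sq_{1,k}f$, and the estimate follows from H\"older's inequality, \eqref{eq:max} and \eqref{eq:AB}, as in \cite{GHR}. The remaining range depends on a pointwise comparison with two area functions of the first order.

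\begin{proposition}\label{prop:pointwise}
Let $1-\frac1k<q<1$. There are $\varepsilon,\vartheta\in(0,1)$ such that $q=\vartheta\varepsilon+1-\vartheta$ and
\[
\Sq_{q,k}f\lesssim\A_5(|f|^{\varepsilon-1}f_{[1]})^{\vartheta}\,\A_5(f_{[1]})^{1-\vartheta}\quad\text{on }\T\qquad(f\in\H(\D)).
\]
\end{proposition}

Granting this, H\"older's inequality, \eqref{eq:aperture} and \eqref{eq:calderon} give
\[
\|\Sq_{q,k}f\|_{L^{p/q}}
\lesssim\|\Sq_{\varepsilon,1}f\|_{L^{p/\varepsilon}}^{\vartheta}\|\Sq_{1,1}f\|_{L^p}^{1-\vartheta}
\lesssim\|f\|_{H^p}^{q},
\]
which proves Theorem \ref{thm:area} {\sf a)}. The proposition comes from its local version.

\begin{lemma}\label{lem:local}
Let $1-\frac1k<q<1$. There are $\varepsilon,\vartheta\in(0,1)$ such that $q=\vartheta\varepsilon+1-\vartheta$ and, for every $F\in\H(\overline\D)$,
\[
\int_{|z|<\frac14}|F|^{2q-2}|F^{(k)}|^2dA
\lesssim\Bigl(\int_\D|F|^{2\varepsilon-2}|F'|^2dA\Bigr)^{\vartheta}
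\Bigl(\int_\D|F'|^2dA\Bigr)^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Since $k(1-q)<1$, we can choose $\varepsilon\in(0,1)$ so small that the numbers
\[
\alpha_j:=(1-q)(1-\varepsilon)^{-j-1}\qquad(0\le j<k)
\]
have sum less than one. Let $\vartheta:=\alpha_0$, so that $q=\vartheta\varepsilon+1-\vartheta$. Both sides of the desired inequality are then homogeneous of degree $2q$. We may therefore assume that $F^{(k)}\not\equiv0$ and $\int_\D|F'|^2dA=1$.

Let $W_j:=|F^{(j)}|^{2\varepsilon-2}|F^{(j+1)}|^2$. We have $(1-\varepsilon)\alpha_0=1-q$ and $(1-\varepsilon)\alpha_j=\alpha_{j-1}$ for $1\le j<k$. So the intermediate derivatives cancel in the product of the $W_j^{\alpha_j}$, and
\begin{equation}\label{eq:telescope}
|F|^{2q-2}|F^{(k)}|^2=|F^{(k)}|^{2-2\alpha_{k-1}}\prod_{j=0}^{k-1}W_j^{\alpha_j}\quad\text{a.e.}
\end{equation}
By our normalization, $|F^{(j)}|\lesssim1$ on $\{|z|\le\frac12\}$ for $1\le j\le k$. Identity \eqref{eq:HS}, applied to $F^{(j)}(z/2)$ with exponent $2\varepsilon$, then shows that $\int_{|z|<1/4}W_j\,dA\lesssim1$ for $1\le j<k$. Integrating \eqref{eq:telescope} and using H\"older's inequality, we bound the left hand side in the lemma by a constant times $(\int_\D W_0\,dA)^{\alpha_0}$.
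\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:pointwise}}]
Let $D'(z)$ be the disc with centre $z$ and radius $\frac18(1-|z|)$. Lemma \ref{lem:local}, applied to the function \eqref{eq:rescale}, gives
\[
\int_{D'(z)}|f|^{2q-2}f_{[k]}^2\frac{dA}{\rho^2}
\lesssim\Bigl(\int_{D(z)}|f|^{2\varepsilon-2}f_{[1]}^2\frac{dA}{\rho^2}\Bigr)^{\vartheta}
\Bigl(\int_{D(z)}f_{[1]}^2\frac{dA}{\rho^2}\Bigr)^{1-\vartheta}.
\]
Take a maximal subset $\{z_i\}$ of $\Gamma(\zeta)$ whose points are separated by a small fixed hyperbolic distance. The discs $D'(z_i)$ cover $\Gamma(\zeta)$, while the discs $D(z_i)$ lie in $\Gamma_5(\zeta)$ and have bounded overlap. Summing over $i$ and applying H\"older's inequality to the sum, we obtain the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:area} {\sf b)}}\label{sec:lower}

Since $r\Gamma(\zeta)\subset\Gamma(\zeta)$ and $\rho(z)\le\rho(rz)$ for $0<r<1$, a change of variables shows that $\Sq_{q,k}f_r\le\Sq_{q,k}f$. So it is enough to consider $f\in\H(\overline\D)$, and we may assume that $\|f\|_{H^p}=1$. Put
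\[
d:=\sum_{j<k}|f^{(j)}(0)|,\qquad X:=\|\Sq_{q,k}f\|_{L^{p/q}},\qquad Y:=\sum_{j=1}^k\|\M f_{[j]}\|_{L^p}.
\]
Note that $d\lesssim1$. We have to show that $d^q+X\gtrsim1$, and we do so by combining two estimates.

\begin{proposition}\label{prop:power}
With the above notation, $1\lesssim d+X+Y$.
\end{proposition}

\begin{proposition}\label{prop:sup}
For every $\eta>0$ we have $Y\le C(d+\eta)+C_\eta X^{1/q}$. Here $C$ and $C_\eta$ are independent of $f$, and $C$ is also independent of $\eta$.
\end{proposition}

For a small enough $\eta$ the two propositions give $1\lesssim d+X+X^{1/q}$. Thus $d$ or $X$ is bounded below by a positive constant, and Theorem \ref{thm:area} {\sf b)} follows.

\begin{proof}[{\bf Proof of Proposition \ref{prop:power}}]
Fix an integer $n\ge\max(q,2)$ and let $h:=f^n$. Then $\|h\|_{H^{p/n}}=1$ and $|h^{(j)}(0)|\lesssim d^n\lesssim d$ for $j<k$. By Leibniz's rule, $h^{(k)}-nf^{n-1}f^{(k)}$ is a linear combination of products $f^{(j_1)}\cdots f^{(j_n)}$ in which $j_1+\dots+j_n=k$ and at least two indices are positive. In each product we keep two such factors and estimate the others by \eqref{eq:cauchy}. This gives
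\[
\Sq_{1,k}h\lesssim(\M_5f)^{n-q}\,\Sq_{q,k}f+(\M_5f)^{n-2}\sum_{1\le i,j<k}\M f_{[i]}\;\Sq_{1,j}f .
\]
By \eqref{eq:max} and \eqref{eq:AB}, $\|\M_5f\|_{L^p}\lesssim1$ and $\|\Sq_{1,j}f\|_{L^p}\lesssim1$. Hence H\"older's inequality yields $\|\Sq_{1,k}h\|_{L^{p/n}}\lesssim X+Y$. It remains to apply \eqref{eq:AB} to $h$, with exponent $p/n$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:sup}}]
We first claim that for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:normal}
|F^{(k)}(0)|\le\eta\sup_\D|F|+C_\eta\Bigl(\int_\D|F|^{2q-2}|F^{(k)}|^2dA\Bigr)^{\frac1{2q}}\qquad(F\in\H(\overline\D)).
\end{equation}
Otherwise there are functions $F_n$ with $\sup_\D|F_n|=1$ and $\eta\le|F_n^{(k)}(0)|\le k!$ for which the integrals tend to zero. A subsequence converges locally uniformly to a function $F$ with $F^{(k)}(0)\ne0$. By Fatou's lemma $|F|^{2q-2}|F^{(k)}|^2=0$ almost everywhere, which is impossible.

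Applying \eqref{eq:normal} to the functions \eqref{eq:rescale} with $z\in\Gamma(\zeta)$, we get
\[
\M f_{[k]}\le C\eta\,\M_5f+C_\eta\,\A_5(|f|^{q-1}f_{[k]})^{1/q}.
\]
So $\|\M f_{[k]}\|_{L^p}\le C\eta+C_\eta X^{1/q}$, by \eqref{eq:max} and \eqref{eq:aperture}. Finally, if $1\le j<k$ and $z\in\Gamma(\zeta)$, the segment $[0,z]$ lies in $\Gamma(\zeta)$, and therefore
\[
|f^{(j)}(z)|\le|f^{(j)}(0)|+\M f_{[j+1]}(\zeta)\int_0^{|z|}\frac{dt}{(1-t)^{j+1}}.
\]
Thus $\M f_{[j]}\lesssim|f^{(j)}(0)|+\M f_{[j+1]}$, and downward induction on $j$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:small} {\sf a)}}\label{sec:small}

From now on $k\ge2$ and $0<p\le2$. Unless otherwise stated, {\em constants depend only on $k$}, and those denoted by $C_s$ only on $k$ and $s$. In particular they do not depend on $p$. We replace $|f|$ by a function that stays away from zero at the zeros of $f$ of order less than $k$.

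\begin{definition}
For $f\in\H(\D)$ let
\[
J=J_f:=\Bigl(\sum_{j=0}^{k-1}f_{[j]}^2\Bigr)^{1/2},\qquad
K=K_f:=\Bigl(\sum_{j=1}^{k-1}f_{[j]}^2\Bigr)^{1/2},
\]
and
\[
U=U_f:=J^{p-2}K^2\rho^{-1},\qquad V=V_f:=J^{p-2}f_{[k]}^2\,\rho^{-1}.
\]
At the zeros of $J$, which form a discrete set, we put $U=V=0$.
\end{definition}

Since $K\le J$, $|f|\le J$ and $p\le2$, we have
\begin{equation}\label{eq:UV}
\rho\,U\le J^p\qquad\text{and}\qquad\int_\D V\,dA\le I_{p,k}(f).
\end{equation}
Theorem \ref{thm:small} {\sf a)} rests on three propositions. The last one is proved in the next section.

\begin{proposition}\label{prop:green}
If $0\le s\le\frac14$, then
\[
\|f\|_{H^p}^p\le\max_{|z|=s}J^p+Cp\int_\D\frac{U+V}\rho\,\log\frac1{\max(|z|,s)}\,dA\qquad(f\in\H(\D)).
\]
\end{proposition}

\begin{proof}
We have $\Delta|f|^2=4\rho^{-2}f_{[1]}^2$, and the product rule shows that $\Delta f_{[j]}^2\le C\rho^{-2}(f_{[j]}^2+f_{[j+1]}^2)$ for $1\le j<k$. Hence $\Delta J^2\le C\rho^{-2}(K^2+f_{[k]}^2)$. For $\varepsilon>0$, the function $u:=(J^2+\varepsilon)^{p/2}$ is smooth. Because $x\mapsto x^{p/2}$ is concave,
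\[
\Delta u\le\frac p2(J^2+\varepsilon)^{\frac p2-1}\Delta J^2\le Cp\,\frac{U+V}\rho\quad\text{a.e.}
\]
For $s<R<1$, Green's formula reads
\[
\int_\T u(R\zeta)\,d\sigma(\zeta)=\int_\T u(s\zeta)\,d\sigma(\zeta)+\frac12\int_{|z|<R}\Delta u\,\log\frac R{\max(|z|,s)}\,dA.
\]
Now use that $|f|^p\le u$, and let $\varepsilon\to0$ and $R\to1$.
\end{proof}

\begin{proposition}\label{prop:disc}
If $\frac14\le s<1$, then
\[
\max_{|z|\le s}J^p\le(1+Cp)J(0)^p+C_s\,p\,I_{p,k}(f)\qquad(f\in\H(\D)).
\]
\end{proposition}

\begin{proof}
Let $G(z):=(P_z^{(j)}(0))_{0\le j<k}$. Then $|G(0)|=J(0)$. Moreover, $J\le C|G|$ on $\D$ by \eqref{eq:jets}, and $|G'|\le C|f^{(k)}|$ by \eqref{eq:taylor}. It follows that $|G|^{p-2}|G'|^2\le C_sV$ almost everywhere in $\{|z|<\frac{1+s}2\}$. Lemma \ref{lem:growth} and \eqref{eq:UV} give the result, since $(5C)^p\le1+C'p$ for $0<p\le2$.
\end{proof}

\begin{proposition}\label{prop:hardy}
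If $\frac14\le s<1$, then
\[
\int_{s<|z|<1}U\,dA\le C\sup_{|z|=s}\rho\,U+C\int_{s<|z|<1}V\,dA\qquad(f\in\H(\D)),
\]
where $C$ does not depend on $s$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:small} {\sf a)}}]
Let $m:=\max_{|z|\le1/4}J^p$. Proposition \ref{prop:hardy} with $s=\frac14$ and \eqref{eq:UV} show that $\int_\D(U+V)\,dA\le Cm+CI_{p,k}(f)$. The function $\rho^{-1}\log(1/\max(|z|,\frac14))$ is bounded on $\D$, so Proposition \ref{prop:green} yields
\[
\|f\|_{H^p}^p\le(1+Cp)\,m+Cp\,I_{p,k}(f).
\]
It only remains to estimate $m$ by Proposition \ref{prop:disc}.
\end{proof}

\section{Proof of Proposition \ref{prop:hardy}}\label{sec:hardy}

We follow the Taylor polynomial of $f$ along curves that end on $\T$, and expand it at the endpoint of the curve. The next lemma provides a functional of the coefficients which is monotone when $f^{(k)}=0$. It is the frequency $\sum_jj|v_j|^2/|v|^2$ multiplied by $|v|^p$.

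\begin{lemma}\label{lem:freq}
Let $\Phi(v):=|v|^{p-2}\sum_jj|v_j|^2$. Suppose that $y\mapsto v(y)\in\C^k\setminus\{0\}$ is a smooth curve such that $yv_j'=jv_j+e_j$ for $0\le j<k$. Then
\[
y\frac d{dy}\Phi(v)\ge2|v|^{p-4}\Theta(v)-C|v|^{p-2}|v^*|\,|e|.
\]
\end{lemma}

\begin{proof}
The terms $jv_j$ contribute to the left hand side the quantity
\[
(p-2)|v|^{p-4}\Bigl(\sum_jj|v_j|^2\Bigr)^2+2|v|^{p-2}\sum_jj^2|v_j|^2.
\]
Since $p>0$, Lagrange's identity shows that this is at least
\[
2|v|^{p-4}\sum_{i<j}(j-i)^2|v_i|^2|v_j|^2\ge2|v|^{p-4}\Theta(v).
\]
The contribution of the terms $e_j$ is at most $2k|v|^{p-3}|v^*|^2|e|+2k|v|^{p-2}|v^*||e|$ in modulus, and $|v^*|\le|v|$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:hardy}}]
For $\kappa\in\{0,1\}$ and $\xi\in\T$ consider the curve
\begin{equation}\label{eq:curve}
z(y):=(1-y)e^{-i\kappa y}\xi\qquad(0<y\le\tfrac34).
\end{equation}
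It satisfies $y=1-|z|\simeq\rho(z)$, $|\xi-z|\le2y$ and $|z'(y)|\le2$. Each point $z$ with $\frac14\le|z|<1$ lies on exactly one curve of each family, with endpoint $\xi_\kappa(z)=e^{i\kappa y}z/|z|$. Define $v^\kappa(z)\in\C^k$ by
\[
v^\kappa_j(z):=y^jP_z^{(j)}(\xi_\kappa(z))\qquad(0\le j<k).
\]
In other words, $v^\kappa(z)=v(Q,u_\kappa)$, where $Q(u):=P_z(z+yu)$ and $u_\kappa:=(\xi_\kappa(z)-z)/y$. Here $Q^{(j)}(0)=y^jf^{(j)}(z)$, $|u_\kappa|\le2$ and $|u_0-u_1|=\frac2y\sin\frac y2\ge\frac12$. So \eqref{eq:jets} and Lemma \ref{lem:two} give
\begin{equation}\label{eq:compare}
|v^\kappa|\simeq J,\qquad|(v^\kappa)^*|\simeq K,\qquad\Theta(v^0)+\Theta(v^1)\gtrsim J^2K^2.
\end{equation}

Along the curve \eqref{eq:curve} the endpoint $\xi_\kappa=\xi$ is fixed. By \eqref{eq:taylor},
\[
y\frac d{dy}v_j^\kappa=jv_j^\kappa+e_j,\qquad
e_j=y^{j+1}z'(y)f^{(k)}(z)\frac{(\xi-z)^{k-1-j}}{(k-1-j)!},
\]
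so that $|e|\le Cf_{[k]}(z)$. Since $J^{p-2}Kf_{[k]}/\rho=\sqrt{UV}$, Lemma \ref{lem:freq} and \eqref{eq:compare} show that, wherever $J\ne0$,
\begin{equation}\label{eq:mono}
\frac{J^{p-4}\Theta(v^\kappa)}\rho\le C\frac d{dy}\Phi(v^\kappa)+C\sqrt{UV}.
\end{equation}

Fix $R\in(s,1)$ and let $\Omega:=\{s\le|z|\le R\}$. All but finitely many of the curves avoid the zeros of $J$ in $\Omega$. Integrate \eqref{eq:mono} along them over $1-R\le y\le1-s$. The boundary term on $|z|=R$ may be dropped because $\Phi\ge0$, and on $|z|=s$ we have $\Phi(v^\kappa)\le CJ^{p-2}K^2=C\rho\,U$. Next integrate with respect to $d\sigma(\xi)$. For both values of $\kappa$, the map $(y,\xi)\mapsto z$ carries $dy\,d\sigma(\xi)$ to $dA/(2|z|)$, which is comparable to $dA$ on $\Omega$. Adding the two resulting inequalities and using the last estimate in \eqref{eq:compare}, we arrive at
\[
\int_\Omega U\,dA\le C\sup_{|z|=s}\rho\,U+C\int_\Omega\sqrt{UV}\,dA.
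\]
The left hand side is finite by \eqref{eq:UV}. As $C\sqrt{UV}\le\frac12U+\frac12C^2V$, we can absorb the term with $U$ and then let $R\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:small} {\sf b)}}\label{sec:sharp}

The extremal functions are dilations of a function which has many zeros, and whose $k$th derivative vanishes at each of them.

\begin{proposition}\label{prop:example}
There is $f\in\H(\D)$ such that $f(0)=1$, $f^{(j)}(0)=0$ for $1\le j<k$, $|f^{(k)}|\le C\rho^{-k}|f|$ on $\D$, and
\[
\int_\T\log|f(r\zeta)|\,d\sigma(\zeta)\ge cN-C\qquad(r=1-2^{-N},\ N=1,2,\dots),
\]
where $c>0$.
\end{proposition}

Let us deduce Theorem \ref{thm:small} {\sf b)}. For $r=1-2^{-N}$, Jensen's inequality gives $\|f_r\|_{H^p}^p\ge e^{p(cN-C)}$. Since integral means increase with the radius, we also have
\[
I_{p,k}(f_r)\le C\|f_r\|_{H^p}^p\int_0^1\frac{(1-x)^{2k-1}}{(1-rx)^{2k}}\,dx\le CN\|f_r\|_{H^p}^p.
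\]
Take the least $N\ge1$ such that $e^{p(cN-C)}\ge2L$. Then $N\le C_L/p$, where $C_L$ depends only on $k$ and $L$. The hypothesis, applied to $f_r$, gives $1\le\frac12+C\Lambda N$. Therefore $\Lambda\ge p/(2CC_L)$, as required.

For the proposition we use an infinite product of the type considered by Horowitz \cite{Hor} and Luecking \cite{Lue}. Put $\gamma:=2^k$ and
\[
Z_n:=\{w:w^{2^n}=1/\gamma\},\qquad Z:=\bigcup_{n\ge1}Z_n.
\]
The $2^n$ points of $Z_n$ are equally spaced and satisfy $1-|w|\simeq2^{-n}$. Fix $\eta\in(0,\frac12)$ so small that the discs $\Delta_w:=\{|z-w|<\eta(1-|w|)\}$, $w\in Z$, are pairwise disjoint.

\begin{lemma}\label{lem:product}
There is $\Psi\in\H(\D)$ such that $|\Psi|\lesssim\rho^{-k}$ on $\D$, while $\Psi(w)=0$ and $|\Psi'(w)|\gtrsim\rho(w)^{-k-1}$ for $w\in Z$.
\end{lemma}

\begin{proof}
Let $b(u):=(1-\gamma u)/(1-u/\gamma)$, which is $\gamma$ times an automorphism of $\D$, and let $\Psi(z):=\prod_{n\ge1}b(z^{2^n})$. For $u\in\D$ we have $|b(u)|\le\gamma$ and $|b(u)-1|\le C|u|$. If $2^{-N-1}<1-|z|\le2^{-N}$, it follows that
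\[
|\Psi(z)|\le\gamma^N\prod_{n>N}\bigl(1+C\exp(-2^{n-N-1})\bigr)\lesssim\rho(z)^{-k}.
\]

Now let $w\in Z_n$. The $n$th factor vanishes at $w$, and the modulus of its derivative there is comparable to $2^n$. The product of the later factors is the positive constant $\prod_{i\ge1}b(\gamma^{-2^i})$. For $1\le i<n$, the point $u=w^{2^{n-i}}$ has modulus $r_i:=\gamma^{-2^{-i}}$, and so
\[
|b(u)|\ge\gamma x_i,\qquad x_i:=\frac{r_i-1/\gamma}{1-r_i/\gamma}.
\]
Here $0<x_i<1$ and $1-x_i\lesssim2^{-i}$, so $\prod_{i\ge1}x_i>0$. Hence $|\Psi'(w)|\gtrsim2^n\gamma^n\simeq\rho(w)^{-k-1}$.
\end{proof}

\begin{lemma}\label{lem:zeros}
There is $\lambda>0$ such that every solution $f\not\equiv0$ of $f^{(k)}=\lambda\Psi f$ has a zero in each disc $\Delta_w$, $w\in Z$.
\end{lemma}

\begin{proof}
If not, there are $\lambda_i\to\infty$, points $w_i\in Z$, and solutions $f_i$ of $f^{(k)}=\lambda_i\Psi f$ without zeros in $\Delta_{w_i}$. Choose $\varepsilon_i\in\C$ with $\lambda_i\varepsilon_i^{k+1}\Psi'(w_i)=1$. By Lemma \ref{lem:product}, $|\varepsilon_i|/\rho(w_i)\to0$. Since $|\Psi''|\lesssim\rho^{-k-2}$, for $u$ in any fixed compact set and large $i$ we have
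\[
\lambda_i\varepsilon_i^k\Psi(w_i+\varepsilon_iu)=u+O\bigl(|\varepsilon_i||u|^2/\rho(w_i)\bigr).
\]
Let $g_i(u)$ be a multiple of $f_i(w_i+\varepsilon_iu)$ such that $\sum_{j<k}|g_i^{(j)}(0)|^2=1$. Solutions of linear equations depend continuously on the coefficients and the initial data. Hence a subsequence of $(g_i)$ converges locally uniformly on $\C$ to a solution $g\not\equiv0$ of $g^{(k)}(u)=ug(u)$.

By Hurwitz's theorem $g$ has no zeros, and by Gronwall's lemma it has finite order. So $g=e^Q$ for a polynomial $Q$. But then $g^{(k)}/g$ is either constant or a polynomial of degree $k\deg Q'\ge2$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:example}}]
Let $f$ be the solution of $f^{(k)}=\lambda\Psi f$ with the required initial values, where $\lambda$ is given by Lemma \ref{lem:zeros}. Then $|f^{(k)}|\le C\rho^{-k}|f|$. For each $w\in Z_n$ pick a zero $z_w\in\Delta_w$ of $f$. These zeros are distinct and $1-|z_w|\simeq2^{-n}$. So there is a constant $n_0$ such that $\log(r/|z_w|)\gtrsim2^{-n}$ whenever $r=1-2^{-N}$ and $n\le N-n_0$. Since $Z_n$ has $2^n$ points, Jensen's formula gives the last assertion.
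\end{proof}

\section{Proof of Theorem \ref{thm:main} {\sf a)}}\label{sec:main}

In this section $k=2$. If $p>2$, inequality \eqref{eq:Q} fails for $f(z)=1+z$, because $I_{p,2}(f)=0$ and $\|f\|_{H^p}^p\ge\|f\|_{H^2}^p=2^{p/2}>2$. For $p=2$ it follows from Parseval's identity. The bound $C(p)\gtrsim p$ is Theorem \ref{thm:small} {\sf b)} with $L=1$. It remains to prove \eqref{eq:Q} for $0<p<2$, with $C(p)\lesssim p$ for small $p$.

Write $a_0:=f(0)$, $a_1:=f'(0)$ and $I:=I_{p,2}(f)$. If $a_0=a_1=0$, Theorem \ref{thm:small} {\sf a)} applies directly. So we may assume that $\max(|a_0|,|a_1|)=1$. With $t:=\min(|a_0|,|a_1|)$, our goal is
\begin{equation}\label{eq:goal}
\|f\|_{H^p}^p\le1+t^p+C(p)I,
\end{equation}
while Theorem \ref{thm:small} {\sf a)} provides an absolute constant $C_1$ such that
\begin{equation}\label{eq:rough}
\|f\|_{H^p}^p\le1+C_1p+C_1pI.
\end{equation}
The term $C_1p$ has to be removed when $f$ is close to a constant or to a multiple of $z$.

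\begin{proposition}\label{prop:perturb}
Let $f$ be normalized as above and let $\tau:=(t^2+I)^{1/2}$. There are absolute constants $\delta\in(0,1)$ and $C_2$ such that $\|f\|_{H^p}^p\le1+C_2p\tau^2$ whenever $\tau\le\delta$ and $0<p\le2$.
\end{proposition}

\begin{proof}
We shall choose an absolute constant $s\in[\frac12,1)$ below, and then take $\delta\le\frac1{16}$ small in terms of $s$. Constants without a subscript do not depend on $s$. Let $s':=\frac{1+s}2$ and $s'':=\frac{1+s'}2$. By Proposition \ref{prop:disc}, $|f|^p\le1+C_sp\le e^{C_sp}$ for $|z|\le s''$, so $|f|\le e^{C_s}$ there. Hence $\int_{|z|<s''}|f''|^2dA\le C_sI$, and
\begin{equation}\label{eq:second}
|f''(z)|\le C_s\tau\qquad(|z|\le s').
\end{equation}

We now factor $f=Bg$. If $|a_0|=1$, let $B:=1$. If $|a_1|=1$, then $f$ has a zero $z_0$ with $|z_0|\le2t$. This is clear when $t=0$, and otherwise it follows from \eqref{eq:second} and Rouch\'e's theorem on the circle $|z|=2t$. In this case let $B(z):=(z-z_0)/(1-\overline{z_0}z)$, so that
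\[
g(z)=(1-\overline{z_0}z)\int_0^1f'\bigl(z_0+x(z-z_0)\bigr)\,dx.
\]
Let $a$ be whichever of $a_0,a_1$ has modulus one. In both cases \eqref{eq:second} shows that $|g(0)-a|\le C_s\tau^2$, and that $|g-a|\le C_s\tau$ for $|z|\le s'$. So for small $\delta$ we have $|g|\ge\frac12$ and $|g'|+|g''|\le C_s\tau$ for $|z|\le s$. Therefore
\begin{equation}\label{eq:inside}
J_g(0)\le1+C_s\tau^2\qquad\text{and}\qquad U_g+V_g\le C_s\tau^2\quad(|z|\le s).
\end{equation}

For $\frac12\le|z|<1$ we have $\frac13\le|B|\le1$, $|B'|\le2$ and $|B''|\le Ct$. Thus $J_g\simeq J_f$ and $|g''|\le C(|f''|+|g'|+t|g|)$ there, which gives
\[
V_g\le C\bigl(V_f+\rho^2U_g+t^2\rho^3J_f^p\bigr)\quad\text{a.e.}
\]
By \eqref{eq:cauchy}, the growth estimate $\rho|f|^p\le\|f\|_{H^p}^p$ and \eqref{eq:rough}, we have $\rho J_f^p\le C$. In particular $\rho^2U_g\le\rho J_g^p\le C$ for $|z|\ge\frac12$. It follows that $\int_{|z|>s}V_g\,dA$ is finite and that
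\[
\int_{|z|>s}V_g\,dA\le C\tau^2+C(1-s)^2\int_{|z|>s}U_g\,dA.
\]
On the other hand, Proposition \ref{prop:hardy} and \eqref{eq:inside} give
\[
\int_{|z|>s}U_g\,dA\le C_s\tau^2+C\int_{|z|>s}V_g\,dA.
\]
Fix $s$ so close to $1$ that the product of the coefficients $C(1-s)^2$ and $C$ is at most $\frac12$. The last two inequalities then imply that $\int_{|z|>s}(U_g+V_g)\,dA\le C_s\tau^2$. Inserting this and \eqref{eq:inside} into Proposition \ref{prop:green}, applied to $g$ with radius $0$, we conclude that $\|f\|_{H^p}^p\le\|g\|_{H^p}^p\le1+C_2p\tau^2$.
\end{proof}

\begin{proof}[{\bf Proof of \eqref{eq:goal}}]
Choose $p_0\in(0,1)$ such that $C_2p\le1$ and $C_1p\le(\delta/2)^p$ for all $p\le p_0$. If $p\le p_0$, put $\eta:=\delta/2$ and $\varepsilon:=\eta^2$. If $p_0<p<2$, take $\eta\in(0,\delta/2]$ with $C_2p\eta^{2-p}\le1$, and let $\varepsilon\in(0,\eta^2]$ be a constant, depending on $p$, to be chosen below. There are three cases.

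\smallskip
\noindent{\sf Case $I\ge\varepsilon$:} By \eqref{eq:rough}, $\|f\|_{H^p}^p\le1+C_1p(1+1/\varepsilon)I$.

\smallskip
\noindent{\sf Case $I<\varepsilon$ and $t\le\eta$:} Here $\tau\le\delta$ and $C_2pt^2\le t^p$. So Proposition \ref{prop:perturb} gives $\|f\|_{H^p}^p\le1+t^p+C_2pI$.

\smallskip
\noindent{\sf Case $I<\varepsilon$ and $t>\eta$:} If $p\le p_0$, then $C_1p\le t^p$, and \eqref{eq:rough} gives $\|f\|_{H^p}^p\le1+t^p+C_1pI$. Let $p_0<p<2$, and allow the constants to depend on $p$. We have
\[
\|a_0+a_1z\|_{H^p}^p\le(1+t^2)^{p/2}\le1+t^p-\mu,
\]
where $\mu:=\min_{\eta\le x\le1}\bigl(1+x^p-(1+x^2)^{p/2}\bigr)>0$. Moreover, $\Sq_{1,2}f\le(\M f)^{1-p/2}\Sq_{p/2,2}f$. Hence \eqref{eq:AB}, H\"older's inequality, \eqref{eq:max} and \eqref{eq:rough} show that
\[
\|f-a_0-a_1z\|_{H^p}\lesssim\|\Sq_{1,2}f\|_{L^p}\le\|\M f\|_{L^p}^{1-p/2}\|\Sq_{p/2,2}f\|_{L^2}\lesssim\sqrt\varepsilon.
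\]
If $\varepsilon$ is small enough in terms of $p$ and $\mu$, we obtain $\|f\|_{H^p}^p\le1+t^p$.

\smallskip
Thus \eqref{eq:goal} holds for every $p<2$. For $p\le p_0$ the number $\varepsilon$ is an absolute constant, so $C(p)\lesssim p$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Ahern and J. Bruna, \emph{Maximal and area integral characterizations of Hardy--Sobolev spaces in the unit ball of $\C^n$}, Rev. Mat. Iberoamericana 4 (1988), 123--153.

\bibitem{ACFPP} A. Aleman, C. Cascante, J. F\`abrega, D. Pascuas and J. \'A. Pel\'aez, \emph{Words of analytic paraproducts on Hardy and weighted Bergman spaces}, J. Math. Pures Appl. 188 (2024); arXiv:2311.05972.

\bibitem{Alm} F. J. Almgren, Jr., \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, in: Minimal submanifolds and geodesics, North-Holland, 1979, 1--6.

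\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J. Anal. Math. 62 (1994), 77--113.

\bibitem{Cal} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

\bibitem{Gro} J. Gr\"ohn, \emph{Factorization of solutions of linear differential equations}, arXiv:2501.09508.

\bibitem{GHR} J. Gr\"ohn, J.-M. Huusko and J. R\"atty\"a, \emph{Linear differential equations with slowly growing solutions}, Trans. Amer. Math. Soc. 370 (2018), 7201--7227; arXiv:1609.01852.

\bibitem{GNR} J. Gr\"ohn, A. Nicolau and J. R\"atty\"a, \emph{Mean growth and geometric zero distribution of solutions of linear differential equations}, J. Anal. Math. 134 (2018), 747--768.

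\bibitem{Hor} C. Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. 41 (1974), 693--710.

\bibitem{Lue} D. H. Luecking, \emph{Zero sequences for Bergman spaces}, Complex Variables Theory Appl. 30 (1996), 345--362.

\bibitem{Pav} M. Pavlovi\'c, \emph{Function classes on the unit disc. An introduction}, De Gruyter, 2014.

\bibitem{Pom} Ch. Pommerenke, \emph{On the mean growth of the solutions of complex linear differential equations in the disk}, Complex Variables Theory Appl. 1 (1982), 23--38.

\bibitem{Rat} J. R\"atty\"a, \emph{Linear differential equations with solutions in Hardy spaces}, Complex Var. Elliptic Equ. 52 (2007), 785--795.

\end{thebibliography}

\end{document}
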